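\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{A refined local to global formula for multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Terao and Wakefield wrote each coefficient of the characteristic polynomial of a multiarrangement as a sum of local terms. We refine their formula for every multiarrangement over every field. Each local term is a combination of numbers of zeros of a general logarithmic form on the flats, and the proper flats whose essential derivation module has a free summand drop out. When all of them drop out, the absolute values of the coefficients are log-concave, and the inequalities hold flat by flat. This extends and strengthens a theorem of Huh on arrangements. For a free multiarrangement, every Schur polynomial in the exponents is a sum of nonnegative local terms. The resulting test for freeness is strictly stronger than the equality of global and local mixed products.
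\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a field $\K$, an $\ell$-dimensional vector space $V$ and its coordinate ring $S=S(V^*)$. Consider a multiarrangement $(\A,m)$ in $V$, with defining forms $\alpha_H$ and $\tilde Q=\prod_{H\in\A}\alpha_H^{m(H)}$. Its module $D^p=D^p(\A,m)$ consists of the alternating $p$-derivations $\theta$ such that $\alpha_H^{m(H)}$ divides every $\theta(\alpha_H,f_2,\dots,f_p)$. Abe, Terao and Wakefield \cite{ATW}, following Solomon and Terao \cite{ST}, showed that the combination of Hilbert series
\[
\psi(t,q)=\sum_{p=0}^{\ell}H(D^p,q)\,(t(q-1)-1)^p
\]
is a polynomial. If $\psi(-t,1)=\sum_pC_pt^{\ell-p}$, then the Poincar\'e polynomial is $\pi((\A,m),t)=\sum_pC_pt^p$.

We write $L$ for the lattice of flats, ordered by reverse inclusion, $r(X)$ for the codimension of $X$, and $L_p$ for the set of flats of codimension $p$. The localization $(\A_X,m_X)$ induces an essential multiarrangement $\bar\A_X$ in $V/X$. The two have the same Poincar\'e polynomial $\sum_pC_p(X)t^p$. Put $c(X)=C_{r(X)}(X)$. The local to global formula \cite[Theorem 3.3]{ATW} is
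\begin{equation}\label{ATW}
C_p(X)=\sum_{Y\in L_p,\ Y\le X}c(Y).
\end{equation}
If $(\A,m)$ is free, then $C_p$ is the $p$-th elementary symmetric function of the exponents, and \eqref{ATW} is the identity $GMP(p)=LMP(p)$ of \cite[Corollary 4.6]{ATW}.

Formula \eqref{ATW} locates the contributions to $C_p$, but it does not say what they count or how they compare. Abe \cite{A} proved that $C_p\geq0$ for tame multiarrangements; see also \cite[Section 2]{AY}. Much more is known when $m\equiv1$. Then the local terms are numbers of critical points of master functions \cite{OT}, the $C_p$ are determined by the class of an irreducible variety \cite{DGS}, and they are log-concave \cite{H,HK}. Our aim is a form of \eqref{ATW} that carries information of this kind for arbitrary $m$.

Call a flat $X\ne V$ {\it split} if $D^1(\bar\A_X)$ has a nonzero free direct summand. This is so if $(\A_X,m_X)$ is free, if $m_X\equiv1$, or if one hyperplane carries at least half of the total multiplicity of $\A_X$ (Proposition \ref{splitex}). Call $X$ {\it tame} if $D^p(\bar\A_X)$ has projective dimension at most $r(X)-p$ for all $p$.

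In Section \ref{defs} we define a positive integer $\delta(X,Y)$ for $X\le Y$, which counts the zeros of a general logarithmic form on the open stratum of $X/Y$. We also define an index $e(X)$. The Main Theorem \ref{main} states that, for every multiarrangement,
\[
c(Y)=\sum_{X\le Y}e(X)\delta(X,Y),\qquad
\pi((\A,m),t)=\sum_{X\in L}e(X)\sum_{Y\ge X}\delta(X,Y)t^{r(Y)}.
\]
Each inner polynomial has log-concave coefficients. Moreover $e(V)=1$, $e(X)=0$ if $X$ is split, and $e(X)>0$ if $X$ is tame and not split.

This leads to a version of \eqref{ATW} for other symmetric functions. For a partition $\lambda$, let $s_\lambda(X)$ be the value of the Schur function when the $p$-th elementary symmetric function is replaced by $C_p(X)$. Define the {\it local terms} $c_\lambda$ by
\begin{equation}\label{schur}
s_\lambda(X)=\sum_{Y\le X}c_\lambda(Y),\quad\text{that is,}\quad
c_\lambda(X)=\sum_{Y\le X}\mu(Y,X)s_\lambda(Y).
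\end{equation}
Formula \eqref{ATW} describes $c_\lambda$ when $\lambda$ has one column. We prove that $c_\lambda(X)\ge0$
\begin{enumerate}
\item[(a)] for all $\lambda$ with at most two columns, if all flats $V\ne Y\le X$ are split (Corollary \ref{twocol});
\item[(b)] for all $\lambda$, if $(\A_X,m_X)$ is free (Theorem \ref{free}).
\end{enumerate}
Statement (a) writes $C_p^2-C_{p-1}C_{p+1}$ as a sum of nonnegative local terms, so it strengthens the theorem of Huh already for arrangements. It is analogous to the coefficientwise inequality that Dowling \cite{Do} proposed for independent sets. The bound of two columns is optimal (Example \ref{three}). Statement (b) detects non-freeness in cases where all the identities $GMP(p)=LMP(p)$ can be satisfied (Example \ref{test}). We also show that $C_2^2\ge C_1C_3$ with no hypothesis (Theorem \ref{first}). We do not decide whether the whole sequence $(C_p)$ is log-concave for every tame multiarrangement.

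\section{Preliminaries}

Extending $\K$ changes neither the numbers $C_p(X)$ nor our hypotheses, so we take $\K$ algebraically closed. For $X\in L$, let $X^\perp\subseteq V^*$ be its annihilator, let $V_X$ be the complement of the hyperplanes not containing $X$, and let $X^\circ=X\cap V_X$. Vectors of $V$ are regarded as constant derivations.

Let $\Omega=\Omega^1(\A,m)$ be the module of forms $\omega\in\tilde Q^{-1}S\otimes V^*$ such that $\pair{\omega,w}$ has no pole along $H$ whenever $w\in H\in\A$. It is graded by the degree of the coefficients. The modules $\Omega$ and $D^1$ are dual to each other \cite{Z}. Contraction with $\omega\in\Omega$ maps $D^p$ to $D^{p-1}$, as one checks along each hyperplane, and
\begin{equation}\label{homotopy}
\iota_\omega(\theta\wedge\varphi)+\theta\wedge\iota_\omega\varphi=\pair{\omega,\theta}\varphi
\qquad(\theta\in D^1,\ \varphi\in D^p).
\end{equation}
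A flat $X$ is split exactly when $\pair{\omega,\theta}=1$ for some $\omega\in\Omega^1(\bar\A_X)$ and $\theta\in D^1(\bar\A_X)$. These may be taken homogeneous.

Over $V_X$ the modules of $(\A,m)$ agree with those of $(\A_X,m_X)$. A splitting $V=X\times V/X$ identifies $D^\bullet(\A_X,m_X)$ with $\K[X]\otimes\bigwedge^\bullet X\otimes D^\bullet(\bar\A_X)$; see \cite[Lemma 1.4, Proposition 1.6]{ATW}.

For $a\in\mathbb Z_{\ge0}^{\A}$ put $\alpha^a=\prod\alpha_H^{a_H}$, $|a|=\sum a_H$ and $X(a)=\bigcap_{a_H>0}H$. Let $P_X$ be the span of the fractions $\alpha^{-a}$ with $X(a)=X$, and let $P_X^b$ be the span of those with $a\le b$. Then $P=\sum_XP_X$ is the algebra generated by the $1/\alpha_H$. Let $S_X\subseteq S$ be the symmetric algebra of a fixed complement of $X^\perp$ in $V^*$. Clearly $S_XP_X\cong S_X\otimes P_X$. The next lemma is the partial fraction expansion of Brion and Vergne \cite{BV} and of Horiuchi and Terao \cite{HT}. We give a proof that works in every characteristic and keeps track of pole orders.

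\begin{lemma}\label{fractions}
The sum $\sum_XS_XP_X$ is direct, and $\alpha^{-b}S=\bigoplus_XS_XP_X^b$ for all $b\ge0$.
\end{lemma}

\begin{proof}
We have $S=S_{X(b)}+\sum_{b_H>0}\alpha_HS$. Induction on $|b|$ gives $\alpha^{-b}S=\sum_XS_XP_X^b$.

For $v\in V$ define commuting operators by $f(x+tv)=\sum_n(\partial_v^{(n)}f)(x)t^n$. They preserve each $S_XP_X$. Let $0\ne f=\sum g_jh_j\in S_XP_X$, with $h_j\in P_X$ and with linearly independent $g_j\in S_X$. If $v\in X$, then $\partial_v^{(n)}f=0$ for large $n$. If $v\notin X$, then $\partial_v^{(n)}f\ne0$ for infinitely many $n$. Otherwise $f$, and hence each $h_j$, would have poles only along hyperplanes containing $v$. Then $h_j(x+tv)$ would be a polynomial in $t$. But it vanishes at $t=\infty$, so $h_j=0$.

Suppose that $\sum f_Y=0$ with $f_Y\in S_YP_Y$ not all zero. Choose $X$ minimal under inclusion with $f_X\ne0$. For each other $Y$ with $f_Y\ne0$, choose $v\in Y\setminus X$ and apply $\partial_v^{(n)}$ with a suitable large $n$. Doing this successively kills all these $f_Y$ and does not kill $f_X$, a contradiction.
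\end{proof}

Put $B=B(\A,m)=\Omega\cap(P\otimes V^*)$. Then $B=V^*\oplus B'$, where $B'$ is the part of negative degree.

\begin{lemma}\label{B}
The space $B$ is finite dimensional and generates $\Omega$. For $\omega\in B$ and $w\in V$, the function $\pair{\omega,w}$ is a polynomial in the $1/\alpha_H$ with $w\notin H$.
\end{lemma}

\begin{proof}
For $w\in V$ define $b(w)$ by $b(w)_H=0$ if $w\in H$ and $b(w)_H=m(H)$ otherwise. A form $\omega$ lies in $\Omega$ if and only if $\pair{\omega,w}\in\alpha^{-b(w)}S$ for all $w$. Expand $\omega\in\Omega$ as $\sum g_{X,j}\omega_{X,j}$, where $(g_{X,j})_j$ is a monomial basis of $S_X$ and $\omega_{X,j}\in P_X\otimes V^*$. By Lemma \ref{fractions}, $\pair{\omega_{X,j},w}\in P_X^{b(w)}$ for all $w$. Hence $\omega_{X,j}\in B$. If $\omega\in B$, only the monomial $1$ occurs, which gives the other assertions.
\end{proof}

We shall use two known results.
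\begin{enumerate}
\item[(PS)] Let $K_\bullet$ be a bounded complex of finitely generated modules over a Noetherian local ring, in degrees $p\geq0$. If $\operatorname{depth}K_p\ge p$ and the homology has finite length, then $H_p(K_\bullet)=0$ for $p>0$ \cite[Lemme I.1.8]{PS}.
\item[(KT)] If $\zeta$ and $h$ are nef classes on an irreducible projective variety of dimension $n$, then the numbers $\zeta^ih^{n-i}$ are log-concave \cite[Section 1.6]{La}. For a subvariety of $\PP^a\times\PP^b$ and the two hyperplane classes, this sequence has no internal zeros \cite[Theorem 21]{H}.
\end{enumerate}

\section{Definition of $\delta(X,Y)$ and $e(X)$}\label{defs}

Let $K_\bullet=D^\bullet\otimes\K[B]$ be the complex on $V\times B$ whose differential is contraction with the universal form $\omega\in B$. It is modelled on the complex that Cohen, Denham, Falk and Varchenko \cite{CDFV} used for arrangements. For $X\in L$ put
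\[
I_X^\circ=\{(x,\omega)\in X^\circ\times B\mid\pair{\omega,w}(x)=0\text{ for all }w\in X\}.
\]
As $V^*\subseteq B$, this is a vector bundle over $X^\circ$ of total dimension $\dim B$. Let $I_X$ be its closure and let $I=\bigcup_XI_X^\circ$.

Put $g_Y=\prod_{H\notin\A_Y}\alpha_H^{m(H)}$. The set $I$ is the zero set of the polynomials $\pair{\omega,g_Y^2w}$ with $Y\in L$ and $w\in Y$. So $I$ is closed, and the $I_X$ are its components. Since $g_Y^2w\in D^1$, formula \eqref{homotopy} shows that $I$ contains the support of the homology of $K_\bullet$. The {\it multiplicity} of $K_\bullet$ along $I_X$ is the alternating sum of the lengths of its homology modules at the generic point of $I_X$.

\begin{definition}
Suppose that $\A$ is essential, and write $0$ for the flat $\{0\}$. Let $e(0)$ be the multiplicity of $K_\bullet$ along $I_0=\{0\}\times B$. Let $\delta(X,0)$ be the degree of the projection $I_X\to B$. It is the number of zeros on $X^\circ$, with multiplicities, of the restriction to $X$ of a general form in $B$.

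For arbitrary $\A$ and $X\le Y$, define $e(Y)$ and $\delta(X,Y)$ to be the numbers $e(0)$ and $\delta(X/Y,0)$ of $\bar\A_Y$. Put $\delta(X,Y)=0$ if $X\not\le Y$.
\end{definition}

We have $\delta(X,Y)>0$ for $X\le Y$. To see this, assume $Y=0$ and choose defining forms $\alpha_1,\dots,\alpha_d$ that restrict to a basis of $X^*$. For a suitable $\eta\in V^*$, the restriction of $\eta+\sum d\alpha_i/\alpha_i$ has exactly one zero on $X^\circ$. Hence $I_X\to B$ is dominant.

The next lemma controls the zeros at infinity. In it, $R$ is a discrete valuation ring containing $\K$, with maximal ideal $\mm$ and fraction field $F$.

\begin{lemma}\label{estimate}
Let $(x,\xi+\omega)$ be an $F$-point of $I$, with $\xi\in V^*\otimes F$ and $\omega\in B'\otimes\mm$. Then there is a flat $Y$ such that $\alpha(x)\in\mm$ for all $\alpha\in Y^\perp$ and $\pair{\xi,w}\in\mm$ for all $w\in Y$.
\end{lemma}

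\begin{proof}
Let $Y$ be the intersection of the hyperplanes $H$ with $\alpha_H(x)\in\mm$. If $x\in X^\circ$, then $Y\subseteq X$. So $\pair{\xi,w}=-\pair{\omega,w}(x)$ for $w\in Y$. By Lemma \ref{B}, this is a polynomial with coefficients in $\mm$ in the elements $1/\alpha_H(x)$ with $H\notin\A_Y$. These elements lie in $R$.
\end{proof}

We combine this with the following remark. Let $Z\subseteq\mathbb A^n\times U$ be closed and let $u$ be a point of the variety $U$. Suppose that every $F$-point of $Z$ whose second component specializes to $u$ has its first component in $R^n$. Then the closure of $Z$ in $\PP^n\times U$ has no point at infinity over $u$. Therefore $Z$ is finite over a neighborhood of $u$.

\begin{lemma}\label{finite}
Suppose that $\A$ is essential and that $\eta\in V^*$ vanishes on no nonzero flat. Then $I\to B$ is finite over a neighborhood of $\eta$, and $(0,\eta)$ is the only point over $\eta$.
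\end{lemma}

\begin{proof}
In Lemma \ref{estimate}, if $\xi\equiv\eta$ modulo $\mm$, then $\eta$ vanishes on $Y$. So $Y=0$ and $x\in V\otimes\mm$.
\end{proof}

The intersection of $I$ with $V\times V^*$ is the union of the $\ell$-dimensional spaces $Y\times Y^\perp$. Thus each $I_X$ meets $V\times V^*$ properly.

\begin{proposition}\label{local}
The multiplicity of $K_\bullet$ along $I_Y$ is $e(Y)$, and
\[
[I_X]\cdot[V\times V^*]=\sum_{Y\in L}\delta(X,Y)[Y\times Y^\perp].
\]
\end{proposition}

\begin{proof}
Fix $Y$ and a splitting $V=Y\times V/Y$. A bar will denote objects attached to $\bar\A_Y$. By Lemma \ref{B}, the subspace $B_Y=B(\A_Y,m_Y)$ of $B$ equals $Y^*\oplus\bar B$, and it generates $\Omega$ over $V_Y$. Choose a complement $B''\subseteq B'$ of $B_Y$. Writing the forms of $B''$ in terms of those of $B_Y$ gives a morphism $g:V_Y\to\operatorname{Hom}(B'',B_Y)$. The automorphism
\[
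(x,b,b'')\longmapsto(x,\,b+g(x)b'',\,b'')
\]
of $V_Y\times B_Y\times B''$ is the identity on $V_Y\times V^*$. It turns the universal form of $B$ into the universal form of $B_Y$.

In the new coordinates, $K_\bullet$ is the tensor product of the pullback of $\bar K_\bullet$ with the Koszul complex on the coordinates of $Y^*$. For $X\le Y$, the variety $I_X$ is the part over $V_Y$ of $Y\times\{0\}\times\bar I_{X/Y}\times B''$, where $0\in Y^*$. For $X\not\le Y$ it has no point over $V_Y$. This proves the first assertion. It also reduces the computation of the coefficient of $[Y\times Y^\perp]$ to the case $Y=0$.

In that case we work over the neighborhood given by Lemma \ref{finite}. There $[I_X]$ pushes forward to $\delta(X,0)[B]$. By the projection formula, $[I_X]\cdot[V\times V^*]$ pushes forward to $\delta(X,0)[V^*]$. Only the component $\{0\}\times V^*$ contributes.
\end{proof}

\section{Refined local to global formula}

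For a function $u:L\to\mathbb Z$ and a flat $Z$, put
\[
N_{i,j}(u;Z)=\sum_{Y\in L_i,\ Y'\in L_j,\ Y\cap Y'=Z}u(Y)u(Y').
\]

\begin{theorem}\label{main}
The following hold for every multiarrangement.
\begin{enumerate}
\item For all $Y\in L$ we have $c(Y)=\sum_{X\le Y}e(X)\delta(X,Y)$. Consequently
\[
\pi((\A,m),t)=\sum_{X\in L}e(X)\pi_X(t),\qquad\pi_X(t)=\sum_{Y\ge X}\delta(X,Y)t^{r(Y)}.
\]
\item $e(V)=1$. If $X$ is split, then $e(X)=0$. If $X$ is tame and not split, then $e(X)>0$.
\item Let $u=\delta(X,\cdot)$. For all $Z\in L$ and $i\le j$,
\[
N_{i,j}(u;Z)\ge N_{i-1,j+1}(u;Z).
\]
In particular, the coefficients of each $\pi_X$ are log-concave.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $\A$ is essential and $Y=0$. Take $\eta$ as in Lemma \ref{finite}. Over the local ring $\OO_{B,\eta}$, the bounded complex $K_\bullet$ has flat terms and finitely generated homology. Hence its Euler characteristics at the closed point and at the generic point agree. The second is $\sum_Xe(X)\delta(X,0)$, by Proposition \ref{local}. Since $\iota_\eta$ preserves degrees, the first is
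\begin{equation}\label{euler}
\sum_p(-1)^p\dim H_p(D^\bullet,\iota_\eta)=\psi(0,1)=c(0).
\end{equation}
The formula for $\pi$ now follows from \eqref{ATW}.

(2) For $X=V$ the complex of $\bar\A_X$ is $\K$, placed in degree $0$. Otherwise assume $X=0$, and localize at the generic point of $\{0\}\times B$. The local ring is regular of dimension $\ell$.

If $0$ is split, there is $\theta\in D^1$ with $\pair{\Omega,\theta}=S$. As $B$ generates $\Omega$, we have $\pair{\omega,\theta}(0)\ne0$ for general $\omega\in B$. By \eqref{homotopy} the localized complex is exact. If $0$ is not split, all the functions $\pair{\omega,\theta}$ vanish at $0$, so $H_0\ne0$. Tameness gives $\operatorname{depth}K_p\ge p$, and then $e(0)$ is the length of $H_0$ by (PS).

(3) We may assume that $\A$ is essential and $Z=0$. Write $N_{i,j}$ for $N_{i,j}(u;0)$. Fix $s$ and consider the pairs with $i+j=\ell+s$. We may assume $0\le s\le\ell$, since otherwise all these $N_{i,j}$ vanish. We show that they are the multidegrees of one irreducible variety.

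Choose a general subspace $E\subseteq V$ of dimension $s$ and a general vector $v\in V$. Choose general affine subspaces $\Lambda,\Lambda'\subseteq V^*$ of codimensions $i,j$. Then
\[
T=\{(x,\xi,x',\xi')\mid x-x'\in v+E,\ \xi\in\Lambda,\ \xi'\in\Lambda'\}
\]
is an affine subspace of codimension $2\ell$ in $(V\times V^*)^2$. It meets $Y\times Y^\perp\times Y'\times Y'^\perp$ if and only if
\begin{equation}\label{meet}
\Lambda\cap Y^\perp\ne\emptyset,\qquad\Lambda'\cap Y'^\perp\ne\emptyset,\qquad v\in Y+Y'+E.
\end{equation}
By generality this means $r(Y)\ge i$, $r(Y')\ge j$ and $Y+Y'+E=V$. Counting dimensions, we see that it is equivalent to
\[
r(Y)=i,\qquad r(Y')=j,\qquad Y\cap Y'=0.
\]
In that case $V=Y\oplus Y'\oplus E$, and the natural map
\begin{equation}\label{iso}
T\longrightarrow V/Y\times Y^*\times V/Y'\times Y'^*
\end{equation}
is an isomorphism of affine spaces. So the intersection is one transversal point.

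Let $J=I_X\times I_X\subseteq(V\times V^*)^2\times B'^2$. We claim that $J\cap(T\times B'^2)$ is finite over a neighborhood $U$ of $0\in B'^2$. Take an $F$-point whose $B'^2$-component specializes to $0$. Lemma \ref{estimate} gives flats $Y,Y'$ such that its image under the map \eqref{iso} has all coordinates in $\mm$. The image of $T$ under that map is an affine subspace defined over $\K$, so it contains the origin. Hence \eqref{meet} holds and \eqref{iso} is an isomorphism. The point therefore has coordinates in $R$, which proves the claim.

Let $J_b$ be the fiber of $J$ over $b\in U$, in the sense of intersection theory. By conservation of number \cite[Section 10.2]{F}, the degree of $J_b\cdot T$ does not depend on $b$. At $b=0$ it equals $N_{i,j}$, by Proposition \ref{local} and the discussion above.

Now let $b=(\omega,\omega')$ be general. Put $\Gamma_\omega=\{(x,\xi)\mid(x,\xi+\omega)\in I_X^\circ\}$. This is an affine bundle over $X^\circ$ of total dimension $\ell$. The fiber $J_b$ is the union of $\Gamma_\omega\times\Gamma_{\omega'}$, with multiplicity one, and a set of dimension less than $2\ell$. A general translate of $T$ misses the latter set. So $N_{i,j}$ is the number of points, with multiplicities, in which $\{\xi\in\Lambda,\ \xi'\in\Lambda'\}$ meets
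\[
W=\{(x,\xi,x',\xi')\in\Gamma_\omega\times\Gamma_{\omega'}\mid x-x'\in v+E\}.
\]
The same general choice of $E$, $v$ and $b$ serves for all the pairs $(i,j)$.

If $X+E\ne V$, then $W$ is empty. Otherwise $W$ is a transversal intersection, and it is an affine bundle over an open subset of an affine space. Thus it is irreducible of dimension $\ell+s$. Map it to $V^*\times V^*\subseteq\PP^\ell\times\PP^\ell$. If the image has smaller dimension, all the $N_{i,j}$ vanish. If not, they are the multidegrees of the closure of the image, multiplied by the degree of the map. By (KT) they form a log-concave sequence without internal zeros. Since $N_{i,j}=N_{j,i}$, this sequence increases weakly towards its middle, which is the required inequality. Summing it over $Z$ with $i=j$ gives the last assertion.
\end{proof}

\begin{corollary}\label{twocol}
Let $Z\in L$, and suppose that all flats $V\ne Y\le Z$ with $r(Y)\le k$ are split. Then $c(Y)=\delta(V,Y)>0$ for these flats. If $\lambda$ has two columns, of lengths $i\le j<k$, then $c_\lambda(Z)\ge0$. The sequence $C_0(Z),\dots,C_k(Z)$ is log-concave.
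\end{corollary}

\begin{proof}
The first assertion follows from parts (1) and (2) of Theorem \ref{main}. The dual Jacobi--Trudi identity gives $s_\lambda(X)=C_i(X)C_j(X)-C_{i-1}(X)C_{j+1}(X)$. By \eqref{ATW}, $C_i(X)C_j(X)=\sum_{Y\le X}N_{i,j}(c;Y)$. Hence
\[
c_\lambda(Z)=N_{i,j}(c;Z)-N_{i-1,j+1}(c;Z),
\]
and part (3) applies with $X=V$. The same holds for all flats below $Z$. Summing over them gives the log-concavity.
\end{proof}

If all flats $V\neq Y\le Z$ are split, then $k$ is arbitrary, and we obtain statement (a) of the Introduction.

\section{Local terms for free multiarrangements}

By \eqref{ATW}, a product $C_{p_1}(X)\cdots C_{p_n}(X)$ is a sum of terms attached to the flats $Y_1\cap\dots\cap Y_n\le X$ with $Y_i\in L_{p_i}$. Therefore $c_\lambda(Y)=0$ whenever $r(Y)>|\lambda|$. Following \cite{ATW}, we call $(\A,m)$ {\it $k$-locally free} if its localizations of rank at most $k$ are free.

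\begin{theorem}\label{free}
Suppose that $(\A_X,m_X)$ is free, and let $d^Y$ be the exponents of $(\A_Y,m_Y)$ for $Y\le X$. Then for every partition $\lambda$,
\[
c_\lambda(X)=\sum_{Y\le X}\mu(Y,X)\,s_\lambda(d^Y)\ge0.
\]
In particular, if $(\A,m)$ is $|\lambda|$-locally free, all the local terms in \eqref{schur} are nonnegative.
\end{theorem}

\begin{proof}
The equality follows from the factorization theorem \cite[Theorem 4.1]{ATW}. For the inequality, assume that $\A$ is essential, $X=0$ and $n=|\lambda|-\ell\ge0$.

We use the closure $\Y_0$ of $V$ in $(\PP^1)^{\A}$, embedded by the $\alpha_H$. This is the variety of Ardila and Boocher \cite{AB} and of Huh and Wang \cite{HW}. At any point of $\Y_0$, the finite coordinates are those indexed by $\A_Z$ for some flat $Z$, and they come from a point of $V/Z$. It follows that the points outside $V$ that have a zero coordinate form a set $\Sigma$ of dimension at most $\ell-2$. It also follows that $\Y_0$ is covered by the open sets
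\[
U_Y=\{\alpha_H\ne\infty\text{ for }H\in\A_Y,\ \ \alpha_H\ne0\text{ for }H\notin\A_Y\}.
\]
Let $\Y$ be the normalization of $\Y_0$. Let $\mathcal F$ be the $\OO_\Y$-module of $V^*$-valued rational functions generated by $B$.

We first show that $\mathcal F$ is locally free. By Lemma \ref{B}, $\Omega^1(\bar\A_Y)$ has a homogeneous basis in $B(\bar\A_Y)$. Adding constant forms gives a basis $\omega_1,\dots,\omega_\ell\in B$ of $\Omega^1(\A_Y,m_Y)$, of degrees $-d_i^Y$. The dual basis $\theta_1,\dots,\theta_\ell$ has coefficients in $S(Y^\perp)$. For $\omega\in B$, the function $\pair{\omega,\theta_i}$ is regular on $U_Y\cap V=V_Y$. It lies in $S(Y^\perp)P$, so it is also regular at the points of $U_Y$ with no zero coordinate. Thus it is regular on $U_Y\setminus\Sigma$, and hence on the normalization of $U_Y$. So the $\omega_i$ form a frame of $\mathcal F$ there.

The group $\mathbb G_m$ acts on $\Y$ by scaling $V$. It acts on $B$ and $\mathcal F$ through the coefficients of forms. Let $\hbar$ be the equivariant Chern class of the line spanned by a function of degree $-1$. The fixed points of $\Y$ are finite in number. They lie over the points $p_Y$ with coordinates $0$ on $\A_Y$ and $\infty$ elsewhere. Over $p_Y$ the Chern roots of $\mathcal F$ are the $d_i^Y\hbar$. By the localization theorem \cite[Theorem 1]{EG}, the class $[\Y]$ is a combination of fixed points with coefficients in $\mathbb Q[\hbar^{\pm1}]$. Let $\epsilon_Y$ be the sum of the coefficients over $p_Y$.

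To find $\epsilon_Y$, let $y_H$ be the equivariant Chern class of the line bundle generated by $1$ and $1/\alpha_H$. Over $p_Y$ it is $\hbar$ if $H\in\A_Y$, and $0$ otherwise. Given a flat $Z$, multiply the $y_H$ for $r(Z)$ hyperplanes with intersection $Z$. If $Z\ne0$, the integral of this product is $0$ for degree reasons. If $Z=0$, it is $1$, because the corresponding map $\Y\to(\PP^1)^\ell$ is birational. So $\sum_{Y\ge Z}\epsilon_Y$ is $\hbar^{-\ell}$ for $Z=0$ and vanishes otherwise. This gives $\epsilon_Y=\mu(Y,0)\hbar^{-\ell}$, and therefore
\[
\int_\Y s_\lambda(\mathcal F)=c_\lambda(0)\,\hbar^n.
\]

By the definition of equivariant integrals, $c_\lambda(0)$ is the degree of $s_\lambda(\mathcal F_M)$. Here $M=(\Y\times(\mathbb A^{n+1}\setminus0))/\mathbb G_m$ is fibered over $\PP^n$, and $\mathcal F_M$ is the induced bundle. The degrees in $B$ are nonpositive. So $\mathcal F_M$ is a quotient of a sum of pullbacks of bundles $\OO_{\PP^n}(d)$ with $d\ge0$, and it is globally generated. Schur classes of a globally generated bundle are represented by nonnegative cycles \cite[Example 12.1.7]{F}. This finishes the proof.
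\end{proof}

Corollary \ref{twocol} applies to a $(k-1)$-locally free multiarrangement in ranks less than $k$. With tameness we can go one step further. The proof compares the $C_i$ with Chern numbers, as Musta\c{t}\u{a} and Schenck \cite{MS} and Denham and Schulze \cite{DS} did for arrangements.

\begin{theorem}\label{first}
Let $2\le k\le\ell$. If $(\A,m)$ is $(k-1)$-locally free and all flats of rank $k$ are tame, then $C_0,\dots,C_k$ is log-concave. In particular, $C_2^2\ge C_1C_3$ for every multiarrangement.
\end{theorem}

\begin{proof}
Assume $\A\ne\emptyset$. Let $\mathcal F$ be the sheaf on $\PP(V\oplus\K)$ associated with $\Omega\otimes\K[z]$. It is globally generated by Lemma \ref{B}. Let $\mathcal N$ be the kernel of $H^0(\mathcal F)\otimes\OO\to\mathcal F$.

Take a general flag $\PP^1\subset\dots\subset\PP^k$. The space $\PP^i$ misses the closures of the flats of rank greater than $i$, and it meets each $X\in L_i$ in one point $x_X$. For $X\in L_k$, the module $\Omega^1(\bar\A_X)\cong D^{k-1}(\bar\A_X)$ has projective dimension at most $1$. So $\mathcal N$ is locally free along $\PP^k$, to which we now restrict it. Its dual is generated by global sections away from finitely many points. Hence $\OO(1)$ is nef on the bundle of lines $\PP(\mathcal N)$. Indeed, a curve either lies in a fiber or is not contained in the base locus. By (KT), the degrees $\gamma_0,\dots,\gamma_k$ of the components of the Segre class $c(\mathcal N)^{-1}$ are log-concave. It suffices to prove that $\gamma_i=C_i$ for $i<k$ and that $\gamma_k\ge C_k$.

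For $1\le i\le k$, choose a general subspace $G\subseteq V^*$ of dimension $\ell-i+1$. On $\PP^i$ consider the map
\[
\mathcal N\oplus(G\otimes\OO)\longrightarrow H^0(\mathcal F)\otimes\OO.
\]
Away from the points $x_X$ it is injective on fibers, because $\mathcal F$ is locally free there and $G\to Y^*$ is injective for $r(Y)<i$. By the Porteous formula \cite[Theorem 14.4]{F}, $\gamma_i$ is the length of the scheme defined by its maximal minors.

Near $x_X$ identify $\PP^i$ with $V/X$, and use bars for the objects of $\bar\A_X$. The cokernel of our map is $\bar\Omega/\bar S\eta$, where $\eta$ spans $G\cap X^\perp$. The maximal minors generate a Fitting ideal of this cokernel. Compute it from a free resolution of $\bar\Omega$ of length at most one. As $\bar\Omega$ is free in codimension one, this ideal is the image of $\eta\wedge\bigwedge^{i-1}\bar\Omega$ in $(\bigwedge^i\bar\Omega)^{**}\cong\bar S$. It is therefore contained in $\pair{\eta,\bar D^1}$, with equality if $\bar\Omega$ is free. By (PS) and \eqref{euler}, the ideal $\pair{\eta,\bar D^1}$ has colength $c(X)$. Summing over $X\in L_i$ gives the claim.

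For the last assertion take $k=3$. The modules $D^p(\bar\A_X)$ are reflexive, so they are free if $r(X)\le2$ and have projective dimension at most $1$ if $r(X)=3$. The top module is always free.
\end{proof}

\section{Applications and Examples}

We begin with criteria that make Corollary \ref{twocol} easy to apply. Hyperplanes as in (3) were studied by Abe and K\"uhne \cite{AK}, who call them heavy.

\begin{proposition}\label{splitex}
A flat $X\ne V$ is split in each of the following cases:
\begin{enumerate}
\item $(\A_X,m_X)$ is free;
\item $m_X\equiv1$;
\item $2m(H)\ge|m_X|$ for some $H\in\A_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $X=0$. Case (1) is clear. In case (2), pair the Euler derivation with $d\alpha_H/\alpha_H$.

In case (3), let $m'$ be $m$ with its value at $H$ replaced by $0$. For $0\le a\le m'$ put $f_a=\alpha_H^{|a|}\alpha^{m'-a}$. If $X(a)\subseteq H$, then $\alpha_H$ is a combination of the $\alpha_{H'}$ with $a_{H'}>0$. So $f_a$ is a combination of polynomials $f_{a'}$ with $|a'|<|a|$. Starting from $a=m'$, we get $\alpha_H^{|m'|}=\sum\kappa_af_a$ with $\kappa_a\in\K$, where every $X(a)$ contains a vector $v_a$ with $\alpha_H(v_a)=1$. The derivation
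\[
\theta=\alpha_H^{m(H)-|m'|}\sum\kappa_af_av_a
\]
lies in $D^1$, and its pairing with $d\alpha_H/\alpha_H^{m(H)}$ is $1$.
\end{proof}

For instance, take any arrangement $\{H_1,\dots,H_n\}$ with $m(H_j)=2^j$. All flats other than $V$ are split. So the coefficients of its Poincar\'e polynomial are positive and log-concave, whether or not it is tame.

The numbers $\delta(V,Y)$ can be estimated combinatorially. Number the hyperplanes. A basis $\mathcal B$ of $\A_Y$ is an {\it nbc basis} if, for each $H\in\A_Y\setminus\mathcal B$, the least element of the circuit in $\mathcal B\cup\{H\}$ belongs to $\mathcal B$.

\begin{proposition}\label{nbc}
We have $\delta(V,Y)\ge\sum_{\mathcal B}\prod_{H\in\mathcal B}m(H)$, summed over the nbc bases of $\A_Y$. The same bound holds for $c(Y)$ if each flat $V\ne X\le Y$ is split or tame.
\end{proposition}

\begin{proof}
Assume $Y=0$. Over $\K((\varepsilon))$ consider
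\[
\omega=\eta+\sum_j\varepsilon^{jm_j}\,d\alpha_j/\alpha_j^{m_j},
\]
with $\eta\in V^*$ general. Given $\mathcal B$, write $\eta=\sum_{j\in\mathcal B}\eta_jd\alpha_j$, and substitute $\alpha_j=\varepsilon^ju_j$ with units $u_j$ for $j\in\mathcal B$. For $h\notin\mathcal B$ the valuation of $\alpha_h$ is less than $h$. So modulo $\varepsilon$ the equation $\omega=0$ becomes $u_j^{-m_j}=-\eta_j$ for $j\in\mathcal B$. This complete intersection lifts to $\prod_{j\in\mathcal B}m_j$ isolated zeros in $V^\circ$, counted with multiplicities. The valuations of the $\alpha_j$ at such a zero determine $\mathcal B$.

The map $I_V^\circ\to B$ is a morphism of smooth varieties of the same dimension, so it is flat where it is quasi-finite. Hence the isolated points of a fiber have total length at most $\delta(V,0)$. The second assertion follows from Theorem \ref{main}.
\end{proof}

\begin{example}
Let $\tilde Q=x^2y^2z(x+y+z)(x-y+z)$ over $\mathbb C$. According to \cite[Example 5.2]{ATW}, its characteristic polynomial is $t^3-7t^2+18t-17$, which has no integer root.

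The origin is not split. Otherwise a homogeneous form of some degree $-d$ would make $(D^\bullet,\iota_\omega)$ exact. Then $\psi(t,q)$ would vanish for $t=(1-q^{-d})/(q-1)$, and $d$ would be a root. The origin is tame, so $e(0)\ge1$. All the other proper flats are split.

Order the factors as $y,x,z,x+y+z,x-y+z$. The five nbc bases contribute $4+4+4+2+2=16$ in Proposition \ref{nbc}. Since $17=\delta(V,0)+e(0)$, we get $\delta(V,0)=16$ and $e(0)=1$. So Theorem \ref{main} reads
\[
\pi((\A,m),t)=(1+7t+18t^2+16t^3)+t^3.
\]
\end{example}

\begin{example}\label{three}
Statement (a) of the Introduction fails for three columns, even when $m\equiv1$. Take $n$ generic hyperplanes in $\K^4$. Then $C_p=\binom np$ for $p\le3$ and $C_4=\binom{n-1}3$. Hence
\[
s_{(3,3)}(0)=C_2^3-2C_1C_2C_3+C_3^2+C_4(C_1^2-C_2)=-\frac{n^6}{72}+O(n^5).
\]
The localizations at nonzero flats are free, so their local terms are nonnegative by Theorem \ref{free}. Thus $c_{(3,3)}(0)<0$ for large $n$, although all flats other than $V$ are split.
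\end{example}

\begin{example}\label{test}
Theorem \ref{free} is a strictly stronger test than $GMP(p)=LMP(p)$. Consider the well-known arrangement in $\K^3$ formed by five planes through a line and two further general planes. It has one flat of rank two with exponents $(1,4)$ and eleven with exponents $(1,1)$. Its Poincar\'e polynomial is $(1+t)(1+3t)^2$. So the hypothetical exponents $(1,3,3)$ satisfy $GMP(p)=LMP(p)$ for all $p$. However, $\sum_H\mu(H,0)=20$, and
\begin{align*}
c_{(8)}(0)&=s_{(8)}(1,3,3)-s_{(8)}(1,4)-11\,s_{(8)}(1,1)+20\\
&=83653-87381-99+20<0.
\end{align*}
By Theorem \ref{free}, the arrangement is not free.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} T. Abe, \emph{Characteristic polynomials, $\eta$-complexes and freeness of tame arrangements}, arXiv:1109.1042.

\bibitem{AK} T. Abe and L. K\"uhne, \emph{Heavy hyperplanes in multiarrangements and their freeness}, J. Algebraic Combin. \textbf{48} (2018), 581--606.

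\bibitem{ATW} T. Abe, H. Terao and M. Wakefield, \emph{The characteristic polynomial of a multiarrangement}, Adv. Math. \textbf{215} (2007), 825--838.

\bibitem{AY} T. Abe and M. Yoshinaga, \emph{Free arrangements and coefficients of characteristic polynomials}, Math. Z. \textbf{275} (2013), 911--919.

\bibitem{AB} F. Ardila and A. Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. \textbf{43} (2016), 199--235.

\bibitem{BV} M. Brion and M. Vergne, \emph{Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 715--741.

\bibitem{CDFV} D. Cohen, G. Denham, M. Falk and A. Varchenko, \emph{Critical points and resonance of hyperplane arrangements}, Canad. J. Math. \textbf{63} (2011), 1038--1057.

\bibitem{DGS} G. Denham, M. Garrousian and M. Schulze, \emph{A geometric deletion-restriction formula}, Adv. Math. \textbf{230} (2012), 1979--1994.

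\bibitem{DS} G. Denham and M. Schulze, \emph{Complexes, duality and Chern classes of logarithmic forms along hyperplane arrangements}, Adv. Stud. Pure Math. \textbf{62} (2012), 27--57.

\bibitem{Do} T. A. Dowling, \emph{On the independent set numbers of a finite matroid}, Ann. Discrete Math. \textbf{8} (1980), 21--28.

\bibitem{EG} D. Edidin and W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998), 619--636.

\bibitem{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{HT} H. Horiuchi and H. Terao, \emph{The Poincar\'e series of the algebra of rational functions which are regular outside hyperplanes}, J. Algebra \textbf{266} (2003), 169--179.

\bibitem{H} J. Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. \textbf{25} (2012), 907--927.

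\bibitem{HK} J. Huh and E. Katz, \emph{Log-concavity of characteristic polynomials and the Bergman fan of matroids}, Math. Ann. \textbf{354} (2012), 1103--1116.

\bibitem{HW} J. Huh and B. Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. \textbf{218} (2017), 297--317.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{MS} M. Musta\c{t}\u{a} and H. Schenck, \emph{The module of logarithmic $p$-forms of a locally free arrangement}, J. Algebra \textbf{241} (2001), 699--719.

\bibitem{OT} P. Orlik and H. Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. \textbf{120} (1995), 1--14.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{ST} L. Solomon and H. Terao, \emph{A formula for the characteristic polynomial of an arrangement}, Adv. Math. \textbf{64} (1987), 305--325.

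\bibitem{Z} G. M. Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, Contemp. Math. \textbf{90} (1989), 345--359.

\end{thebibliography}

\end{document}
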